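\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\AI}{\operatorname{AI}}
\newcommand{\FAI}{\operatorname{FAI}}
\newcommand{\nl}{\operatorname{nl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\W}{\mathcal W}
\newcommand{\ii}{\mathrm i}

\title{Linear-Size Boolean Functions with Optimal Algebraic Immunity,\\
High Fast Algebraic Immunity and High Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tu-Deng conjecture, now a theorem, was posed in order to obtain highly
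nonlinear Boolean functions of optimal algebraic immunity. Those functions,
like the Carlet-Feng functions, are evaluated through a discrete logarithm.
It is a long-standing problem to reach comparable parameters with functions
that are easy to compute. We solve this problem asymptotically. For every
$n\ge3$ we construct a balanced function $f$ of $n$ variables, computed by
$O(n)$ gates, whose algebraic immunity, fast algebraic immunity and
nonlinearity satisfy
\[
  \AI(f)=\lceil n/2\rceil,\qquad
  \FAI(f)\ge n-O_\eps(n/\log n),\qquad
  \nl(f)\ge2^{n-1}-O(n^{1/2+\eps}2^{n/2}).
\]
It has degree $n-1$ for odd $n$, and is $1$-resilient of degree $n-2$ for
even $n$. Without the requirement on $\FAI$, the factor $n^{1/2+\eps}$ can be
replaced by $\log n$. The proof rests on a pairing lemma, which merges two
interchangeable variables into one variable of twice the degree.
\end{abstract}

\section{Introduction}

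Let $f:\F_2^n\to\F_2$ be a Boolean function. A function $g$ with $fg=0$ is an
\emph{annihilator} of $f$. The \emph{algebraic immunity} $\AI(f)$ is the least
degree of a nonzero annihilator of $f$ or $f+1$, and the \emph{fast algebraic
immunity} is
\[
  \FAI(f)=\min\Bigl\{2\AI(f),\
  \min_{1\le\deg g<\AI(f)}\bigl(\deg g+\deg(fg)\bigr)\Bigr\}.
\]
The Walsh transform, its maximum, and the \emph{nonlinearity} are
\[
  W_f(\lambda)=\sum_x(-1)^{f(x)+\lambda\cdot x},\qquad
  \W(f)=\max_\lambda|W_f(\lambda)|,\qquad
  \nl(f)=2^{n-1}-\tfrac12\W(f).
\]
The function is \emph{balanced} if $W_f(0)=0$, and \emph{$1$-resilient} if
$W_f(\lambda)=0$ whenever the Hamming weight $\wt(\lambda)$ is at most $1$.
For $n\ge2$ one always has
\[
  \AI(f)\le\lceil n/2\rceil,\qquad \FAI(f)\le n,\qquad
  \nl(f)\le2^{n-1}-2^{n/2-1}.
\]
Since the algebraic attacks of 2003 \cite{Courtois2003,CourtoisMeier2003}, the
filter function of a stream cipher has been asked to be balanced, to have high
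degree, to come close to these three bounds, and to be cheap to evaluate.
Meeting all of these demands at once is a well-known open problem
\cite{Carlet2022,CarletSarkar2025}. We show that asymptotically they can all be
met. Circuits below consist of gates with at most two inputs.

\begin{theorem}\label{thm:main}
Fix $0<\eps\le1$. For every $n\ge3$ there is a balanced function
$f:\F_2^n\to\F_2$, computed by a circuit with $O(n)$ gates, such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\AI(f)=\lceil n/2\rceil$;
\item $\FAI(f)\ge n-O_\eps(n/\log n)$;
\item $\nl(f)\ge2^{n-1}-O(n^{1/2+\eps}\,2^{n/2})$;
\item $\deg f=n-1$ if $n$ is odd, while $f$ is $1$-resilient and
$\deg f=n-2$ if $n$ is even.
\end{enumerate}
\end{theorem}

The degrees in (iv) are the largest possible for balanced and for $1$-resilient
functions respectively. The circuit is constructed in polynomial time, except
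for a change of at most four values of $f$ that serves only to raise the
degree. The simplest member of our family gives up (ii), but has higher
nonlinearity and a very short description. We write $[\mathcal P]$ for the
truth value of a statement $\mathcal P$.

\begin{theorem}\label{thm:simple}
Put $f_1(x_0)=x_0$. For odd $n$ and $x=(x_0,\ldots,x_{n-1})$, put
$f_{n+1}(x,a)=f_n(x)+a$ and
\[
  f_{n+2}(x,a,b)=
  \begin{cases}
    f_n(x),&a\ne b,\\
    a+x_0x_1+x_1x_2+\cdots+x_{n-2}x_{n-1}+\bigl[\wt(x)\ge\frac{n+3}2\bigr],&a=b.
  \end{cases}
\]
Then every $f_n$ is balanced, is computed by $O(n)$ gates, and satisfies
\[
  \AI(f_n)=\lceil n/2\rceil,\qquad
  \nl(f_n)\ge2^{n-1}-\Bigl(\frac2\pi\ln(n+1)+0.7\Bigr)2^{\lfloor n/2\rfloor}.
\]
\end{theorem}

Carlet and Feng \cite{CarletFeng2008} gave balanced functions with optimal
algebraic immunity and nonlinearity $2^{n-1}-O(n2^{n/2})$. Liu, Zhang and Lin
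\cite{LiuZhangLin2012} showed that these functions have $\FAI\ge n-1$. For even
$n$, Tu and Deng \cite{TuDeng2011} constructed bent functions, and balanced
functions close to them, whose optimal algebraic immunity depended on a
conjecture about binary addition. That conjecture was proved by Liu, Luo and
Xie \cite{LiuLuoXie2026}; see also \cite{Cusick2026}. These families and their
variants, such as \cite{TangCarletTang2013}, are defined by consecutive powers
of a primitive element in an exponentially large field. No circuits of
polynomial size are known for them.

Among easily computed functions, majority has optimal algebraic immunity
\cite{DalaiMaitraSarkar2006}, but it has a Walsh coefficient of order
$2^n/\sqrt n$ and its fast algebraic immunity is far from optimal
\cite{Meaux2020}. M\'eaux, Seur\'e and Tang \cite{MeauxSeureTang2024} raised the
nonlinearity of the hidden weight bit function by adding a quadratic bent
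function to it. Carlet and Sarkar \cite{CarletSarkar2025} and Sarkar
\cite{Sarkar2025} obtained $O(n)$ gates and optimal or almost optimal
nonlinearity, with proved lower bounds of about $n/4$ for $\AI$ and $\FAI$.

As far as we know, no family with circuits of polynomial size was previously
proved to have optimal algebraic immunity together with exponentially small
$\W(f)/2^n$. The nonlinearity bounds in both theorems are also asymptotically
stronger than the one known for the Carlet-Feng functions. In two respects the
finite-field constructions remain ahead: the Carlet-Feng functions lose only
$O(1)$ in (ii), and for even $n$ the Tu-Deng functions have
$\W(f)=(1+o(1))2^{n/2}$. Our bound (ii) is informative only for large $n$, and
we make no claim about attacks that the listed criteria do not measure.

The proof has three parts. First, we let variables have different degrees and
prove a pairing lemma. Iterating it reduces both immunities of an $n$-variable
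function to those of Carlet-Feng functions in $O(\log n)$ variables, which fit
in a table. Second, the same lemma allows an arbitrary quadratic form to be
inserted with no loss of immunity. Third, we take the Rudin-Shapiro form and
bound the Walsh transform by following a walk on $\mathbb Z$.

Several ingredients have earlier sources. Cancelling unequal pairs and merging
equal ones is the classical way to find a majority by comparisons
\cite{SaksWerman1991}, and factors $x_i+x_j$ are a standard tool for
annihilators of symmetric functions \cite{BraekenPreneel2005}.
Lemma~\ref{lem:base} is essentially in \cite{LiuZhangLin2012}.
Lemma~\ref{lem:RS}(a) is the Golay-Rudin-Shapiro inequality \cite{Rudin1959},
and Lemma~\ref{lem:RS}(b) uses the unitarity of the Hadamard walk
\cite{ABNVW2001}. We include proofs of all of these.

\section{Weighted degrees and pairing}

A \emph{weighted cube} is a finite set of binary variables, each carrying a
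positive integer called its \emph{mass}. We write $N$ for the total mass. The
degree of a squarefree monomial is the sum of the masses of its variables. The
degree of a Boolean function is the largest degree of a monomial in its
algebraic normal form, with $\deg0=-\infty$. Unit masses give the ordinary
degree. In every weighted cube $\deg(gh)\le\deg g+\deg h$, and fixing the
values of some variables does not increase the degree.

Call $f$ \emph{central} if there is no $g\ne0$ with
\[
  \deg g<N/2
  \qquad\text{and}\qquad
  \deg(fg)\le N/2.
\]
Define the \emph{defect} of $f$ by
\[
  \delta(f)=N-\min_{g\ne0}\bigl(\deg g+\max\{\deg g,\deg(fg)\}\bigr).
\]
Neither notion changes when $f$ is replaced by $f+1$. Multiplying all masses by
$w$ preserves centrality and multiplies the defect by $w$.

\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
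\item For odd $N$, the function $f$ is central if and only if every nonzero
annihilator of $f$ or $f+1$ has degree greater than $N/2$.
\item For unit masses and odd $N$, a central function is balanced and has
algebraic immunity $(N+1)/2$.
\item For unit masses, $\FAI(f)\ge N-\delta(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An annihilator $g$ of $f$ or $f+1$ has $fg\in\{0,g\}$, which gives one direction
of (a). For the other, note that any $g$ is the sum of $fg$ and $fg+g$, and
these annihilate $f+1$ and $f$ respectively.

In (b), the functions of degree less than $N/2$ form a space of dimension
$2^{N-1}$. By (a), it restricts injectively to $f^{-1}(0)$ and to $f^{-1}(1)$.
Both sets therefore have $2^{N-1}$ points. The value of $\AI(f)$ follows from
(a).

For (c), an annihilator of least degree shows that $N-\delta(f)\le2\AI(f)$. If
$g\ne0$ and $\deg g<\AI(f)$, then $fg$ is a nonzero annihilator of $f+1$. Hence
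$\deg(fg)>\deg g$, and so $N-\delta(f)\le\deg g+\deg(fg)$.
\end{proof}

Suppose that two variables $a,b$ have the same mass $\mu$, and that $f$ is
unchanged when they are interchanged. Let $f^{\ne}$ be the restriction of $f$
to $(a,b)=(1,0)$. It is defined on a cube of total mass $N-2\mu$. Let $f^{=}$
be obtained by putting $a=b=q$, where $q$ is a new variable \emph{of mass
$2\mu$}. It is defined on a cube of total mass $N$.

\begin{lemma}[Pairing]\label{lem:pairing}
If $f^{\ne}$ and $f^{=}$ are central, then $f$ is central. Moreover,
\[
  \delta(f)\le\max\{\delta(f^{\ne}),\delta(f^{=})\}.
\]
\end{lemma}

\begin{proof}
Let $g\ne0$. We find $f^*\in\{f^{\ne},f^{=}\}$, on a cube of total mass $N^*$,
and an operation $h\mapsto h^*$ such that $g^*\ne0$, $(fg)^*=f^*g^*$, and
\begin{equation}\label{eq:transfer}
  \deg h^*-N^*/2\le\deg h-N/2
  \qquad\text{for }h\in\{g,fg\}.
\end{equation}
Both assertions then follow from the definitions.

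Write each function as $h=h_0+ah_1+bh_2+abh_3$, with the $h_i$ independent of
$a,b$. Thus $h$ is symmetric in $a,b$ exactly when $h_1=h_2$.
\begin{enumerate}
\item Suppose that $g$ is not symmetric. Take $f^*=f^{\ne}$ and
\[
  h^*=h|_{(1,0)}+h|_{(0,1)}=h_1+h_2.
\]
Then $g^*\ne0$ and $\deg h^*\le\deg h-\mu$. Since $f$ has the same restriction
to $(1,0)$ and to $(0,1)$, we have $(fg)^*=f^*g^*$.
\item Suppose that $g$ is symmetric and does not vanish identically on $a=b$.
Take $f^*=f^{=}$ and $h^*=h|_{a=b=q}$. Both $g$ and $fg$ are symmetric, and for
symmetric $h$ we have $h^*=h_0+qh_3$. Hence $\deg h^*\le\deg h$.
\item Suppose that $g$ is symmetric and vanishes on $a=b$. The same is then true
of $fg$, so both have the form $h=(a+b)h_1$. Take $f^*=f^{\ne}$ and
$h^*=h|_{(1,0)}=h_1$. Then $g^*\ne0$ and $\deg h^*=\deg h-\mu$.
\end{enumerate}
In each case \eqref{eq:transfer} holds.
\end{proof}

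The \emph{mass of a point} of the cube is the total mass of the variables that
equal $1$ there.

\begin{lemma}\label{lem:threshold}
On every weighted cube, the threshold function
$\theta(y)=[\,y\text{ has mass}>N/2\,]$ is central.
\end{lemma}

\begin{proof}
Let $h\ne0$. A point of the support of $h$ that is minimal in the coordinatewise
order is the exponent of a monomial of $h$. The support therefore contains a
point of mass at most $\deg h$. Complementing all variables preserves degrees,
so it also contains a point of mass at least $N-\deg h$.

Now let $g\ne0$ and $\deg(\theta g)\le N/2$. The first observation gives
$\theta g=0$. Thus every point in the support of $g$ has mass at most $N/2$,
and the second observation gives $\deg g\ge N/2$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $p$ be even, and let $c(u)$ be a central function of $p$ variables of mass
$w$. Let $\theta(y)$ be a central function of further variables of total mass
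$M<2w$. Then $c(u)+\theta(y)$ is central, and
$\delta(c+\theta)\le\delta(c)+M$.
\end{lemma}

\begin{proof}
Here $N=pw+M$. Put
\[
  V=\{\gamma(u):\deg\gamma\le pw/2,\ \deg(c\gamma)\le pw/2\}.
\]
Multiplication by $c$ is an idempotent linear map of $V$ into itself. Hence $V$
has a basis $(\gamma_i)$ with $c\gamma_i=\lambda_i\gamma_i$ and
$\lambda_i\in\F_2$. Because $c$ is central, every nonzero element of $V$ has
degree exactly $pw/2$. Looking at the coefficient of each monomial in $y$, we
obtain
\begin{equation}\label{eq:tensor-degree}
  \deg\sum_i\gamma_i(u)g_i(y)=pw/2+\max_i\deg g_i
\end{equation}
for arbitrary functions $g_i$.

Suppose that $\deg g<N/2$ and that $h=(c+\theta)g$ has degree at most $N/2$.
Degrees of nonzero functions of $u$ are multiples of $w$, as is $pw/2$, and
$N/2<pw/2+w$. So, for each fixed $y$, both $g(\cdot,y)$ and
$c\,g(\cdot,y)=h(\cdot,y)+\theta(y)g(\cdot,y)$ have degree at most $pw/2$. That
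is, $g(\cdot,y)\in V$, and we can write
\[
  g=\sum_i\gamma_ig_i,
  \qquad
  h=\sum_i\gamma_i\,(\theta+\lambda_i)g_i.
\]
By \eqref{eq:tensor-degree}, $\deg g_i<M/2$ and
$\deg((\theta+\lambda_i)g_i)\le M/2$. Since $\theta$ is central, every $g_i$ is
zero. This proves centrality.

For the defect, let $g\ne0$ be arbitrary and fix $y$ with $g(\cdot,y)\ne0$. The
function $c+\theta$ restricts to $c$ or $c+1$. Hence
$\deg g+\max\{\deg g,\deg((c+\theta)g)\}\ge pw-\delta(c)$.
\end{proof}

\section{The base functions}

We use the Carlet-Feng functions \cite{CarletFeng2008}, with the value at $0$
adjusted as in \cite{LiuZhangLin2012}. They will be needed only in $O(\log n)$
variables.

\begin{lemma}\label{lem:base}
For every even $p\ge0$ there is a central function $c_p$ of $p$ variables of
unit mass with $\delta(c_p)\le1$. Its truth table can be computed in time
$2^{O(p)}$.
\end{lemma}

\begin{proof}
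Take $c_0=0$. For $p\ge2$, identify $\F_2^p$ with $\F_{2^p}$. Let $\alpha$ be a
primitive element and put $\beta=\alpha^{2^{p-1}}$, so that $\beta^2=\alpha$.
Define
\[
  c(\alpha^i)=[\,i<2^{p-1}\,]\qquad(0\le i\le2^p-2).
\]
The value $c(0)$ is chosen below.

Let $E_e=\{0\le i<2^p:\wt(i)\le e\}$, where $\wt(i)$ is the binary weight. We use
two standard facts. A function of degree at most $e$ has the form
$g=\sum_{i\in E_e}g_ix^i$ with $g_i\in\F_{2^p}$, and the values of a function of
degree less than $p$ sum to zero. With $G_{ij}=\sum_xc(x)x^{i+j}$, they give
\begin{equation}\label{eq:gram}
  \sum_{i\in E_e}g_iG_{ij}=0
  \qquad\text{whenever }\deg(cg)+\wt(j)<p.
\end{equation}
If $0<\wt(i)+\wt(j)<p$, then $i+j$ is not divisible by $2^p-1$, and
\[
  G_{ij}=\frac{1+\beta^{i+j}}{1+\alpha^{i+j}}
  =\frac1{1+\beta^{i+j}}
  =\frac{\beta^{-i}}{\beta^{-i}+\beta^j}.
\]
A square submatrix made of such entries is a Cauchy matrix with rescaled rows,
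and is therefore nonsingular.

Let $g\ne0$ have degree $e<p/2$. If $\deg(cg)\le p-e-2$, then \eqref{eq:gram}
holds for all $j\in E_{e+1}\setminus\{0\}$. There are at least $|E_e|$ such $j$,
and $0<\wt(i)+\wt(j)\le2e+1<p$ for all the entries involved. This forces $g=0$,
a contradiction. Thus $\deg g+\deg(cg)\ge p-1$. If instead $e\ge p/2$, then
$2\deg g\ge p$. Hence $\delta(c)\le1$ for either value of $c(0)$.

By \eqref{eq:gram}, $c$ is central as soon as the matrix $(G_{ij})$ with
$i,j\in E_{p/2-1}$ is nonsingular. The only entry that depends on $c(0)$ is
$G_{00}=c(0)$. Its cofactor is nonzero by the preceding observation on Cauchy
matrices; for $p=2$ it is the empty determinant. The two choices of $c(0)$
therefore give different determinants, and we choose one that gives a nonzero
determinant.
\end{proof}

\section{Iterated contraction}

For a binary word $z$, let $|z|$ be its length and put
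\[
  S(z)=2\wt(z)-|z|.
\]
Define the \emph{contraction} $\kappa(z)$ as follows. Cut $z$ into consecutive
pairs, discarding the last letter if $|z|$ is odd. Delete the pairs $01$ and
$10$, and replace $00$ by $0$ and $11$ by $1$.

From now on, fix $l\ge0$ and put
\[
  w=2^l.
\]
Given $z$, let $u$ be the longest prefix of even length of $\kappa^l(z)$, and set
\begin{equation}\label{eq:phi}
  \varphi(z)=c_{|u|}(u)+[\,S(z)>wS(u)\,]\in\F_2.
\end{equation}

\begin{proposition}\label{prop:phi}
On the words of any fixed length, with unit masses, $\varphi$ is central and
$\delta(\varphi)\le3w-1$.
\end{proposition}

\begin{proof}
For $0\le j\le l$, a \emph{cube of level $j$} consists of a word $z$ of variables
of mass $2^j$, together with variables $y_i$ whose masses $\mu_i$ are distinct
powers of $2$ smaller than $2^j$. Either part may be empty. On such a cube put
\[
  \varphi_j(z,y)=c_{|u|}(u)+
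  \Bigl[\,2^jS(z)+\sum_i\mu_i(2y_i-1)>wS(u)\,\Bigr],
\]
where $u$ is the longest prefix of even length of $\kappa^{l-j}(z)$. Then
$\varphi_0=\varphi$. We show by downward induction that, on every cube of level
$j$, the function $\varphi_j$ is central and has defect at most $3w-1$.

For $j=l$, the word $z$ is $u$ followed by at most one letter. The variables
outside $u$ have distinct masses in $\{1,2,4,\ldots,w\}$, so their total mass
is at most $2w-1$. The bracket is exactly the threshold function of these
variables. Lemmas~\ref{lem:threshold}, \ref{lem:sum} and~\ref{lem:base} show
that $\varphi_l$ is central, with defect at most $w+(2w-1)$.

For $j<l$, the function $\varphi_j$ is symmetric in each of the disjoint pairs
$(z_1,z_2),(z_3,z_4),\ldots$. Apply Lemma~\ref{lem:pairing} to these pairs in
turn. In each resulting function, every pair has been either fixed to $(1,0)$
or merged into a variable of mass $2^{j+1}$. The merged variables, in order,
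form the word $z'=\kappa(z)$. Let $y'$ consist of $y$ and, if $|z|$ is odd, the
last letter of $z$. Then $(z',y')$ is a cube of level $j+1$. Unequal pairs
contribute nothing to $S(z)$, so the resulting function is
$\varphi_{j+1}(z',y')$. The induction hypothesis applies to it.
\end{proof}

\section{The quadratic twist}

Let $x=(x_0,x_1,\ldots,x_{2r})$ have odd length. Put
\begin{equation}\label{eq:psi}
  z=\kappa(x_1\cdots x_{2r}),
  \qquad
  \tilde z=\begin{cases}z,&|z|\text{ even},\\ zx_0,&|z|\text{ odd},\end{cases}
  \qquad
  \psi(x)=\varphi(\tilde z),
\end{equation}
where $zx_0$ is $z$ with the letter $x_0$ appended.

\begin{lemma}\label{lem:psi}
Give each $x_i$ mass $1$, and let $q$ be a further variable of mass $2$. Then
$\psi(x)+q$ is central and has defect at most $6w+1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pairing} to the pairs $(x_{2i-1},x_{2i})$. It remains to
treat
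\[
  \Psi=\varphi(\tilde z)+q
\]
on a cube with $s$ variables $z$ of mass $2$, the variable $q$ of mass $2$, and
the variable $x_0$ of mass $1$. Its total mass is $N=2s+3$. Let $\tilde s$ be the
length of $\tilde z$, which is the even one of $s$ and $s+1$. Write $\deg_1$ for
the ordinary degree in the variables $\tilde z,q$.

Let $g\ne0$. If $s$ is odd, put $\tilde h=h$ for every function $h$. If $s$ is
even, choose a value of $x_0$ at which $g$ does not vanish identically, and let
$\tilde h$ be the restriction of $h$ to that value. In both cases $\tilde h$ is
a function of $\tilde z$ and $q$. Moreover $\tilde g\ne0$,
$\widetilde{\Psi g}=\Psi\tilde g$, and
\begin{equation}\label{eq:compare}
  \deg h\ge2\deg_1\tilde h-(\tilde s-s).
\end{equation}

Suppose that $g$ annihilates $\Psi$ or $\Psi+1$, and write $\tilde g=g_0+qg_1$
with $g_0,g_1$ independent of $q$. For some $\eta\in\F_2$, the function
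$\tilde g$ vanishes whenever $q=\varphi(\tilde z)+\eta$. Hence
$g_0=(\varphi+\eta)g_1$, and in particular $g_1\ne0$. By
Proposition~\ref{prop:phi}, either $\deg_1g_1\ge\tilde s/2$ or
$\deg_1g_0>\tilde s/2$. In both cases $\deg_1\tilde g\ge\tilde s/2+1$. Now
\eqref{eq:compare} gives $\deg g\ge s+2>N/2$, so $\Psi$ is central by
Lemma~\ref{lem:dictionary}(a).

For an arbitrary $g\ne0$, fix a value of $q$ at which $\tilde g$ does not vanish
identically. Proposition~\ref{prop:phi} gives
\[
  \deg_1\tilde g+\max\{\deg_1\tilde g,\deg_1(\Psi\tilde g)\}
  \ge\tilde s-(3w-1).
\]
By \eqref{eq:compare},
\[
  \deg g+\max\{\deg g,\deg(\Psi g)\}\ge2s-6w+2=N-(6w+1).\qedhere
\]
\end{proof}

For $x=(x_0,\ldots,x_{n-1})$, let
\[
  Q(x)=x_0x_1+x_1x_2+\cdots+x_{n-2}x_{n-1},
\]
with $Q=0$ when $n=1$. Define functions $F_n$ for odd $n$ by $F_1(x_0)=x_0$ and
\begin{equation}\label{eq:F}
  F_{n+2}(x,a,b)=
  \begin{cases}
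    F_n(x),&a\ne b,\\
    a+Q(x)+\psi(x),&a=b.
  \end{cases}
\end{equation}
The same $w$ is used at every step of this recursion.

\begin{proposition}\label{prop:F}
For every odd $n$, with unit masses, $F_n$ is central and $\delta(F_n)\le6w+1$.
\end{proposition}

\begin{proof}
The function $F_1$ is central and has defect $0$. The function $F_{n+2}$ is
symmetric in $a,b$, with
\[
  F_{n+2}^{\ne}=F_n,
  \qquad
  F_{n+2}^{=}=q+Q(x)+\psi(x),
\]
where $q$ has mass $2$. Since $\deg Q\le2$, the substitution $q\mapsto q+Q(x)$
does not increase weighted degrees. It is an involution, so it preserves them.
It also respects products, and therefore preserves centrality and the defect.
It carries $F_{n+2}^{=}$ to $\psi(x)+q$. The claim follows by induction from
Lemmas~\ref{lem:psi} and~\ref{lem:pairing}.
\end{proof}

So far we have used nothing about $Q$ except its degree.

\section{Walks and the Walsh transform}

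For odd $m$, let $H_m$ be the function $Q+\psi$ in $m$ variables.

\begin{lemma}\label{lem:walsh-recursion}
For odd $n$ we have $\W(F_{n+2})=2\max\{\W(F_n),\W(H_n)\}$. Consequently
$2^{-n/2}\W(F_n)$ is the largest of $\sqrt2$ and the numbers $2^{-m/2}\W(H_m)$
with $m\le n-2$ odd.
\end{lemma}

\begin{proof}
Summing separately over $a\ne b$ and $a=b$ gives
\[
  W_{F_{n+2}}(\lambda,\sigma,\tau)
  =\bigl((-1)^\sigma+(-1)^\tau\bigr)W_{F_n}(\lambda)
  +\bigl(1-(-1)^{\sigma+\tau}\bigr)W_{H_n}(\lambda).
\]
For each $(\sigma,\tau)$, one of the two coefficients is $0$ and the other is
$\pm2$. Finally, $\W(F_1)=2$.
\end{proof}

The \emph{walk} of a word $x_1\cdots x_m$ is the sequence $S_0,\ldots,S_m$,
where $S_0=0$ and $S_i=S(x_1\cdots x_i)$.

\begin{lemma}\label{lem:RS}
Let $m\ge1$ and $P(x)=x_1x_2+\cdots+x_{m-1}x_m+\lambda\cdot x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every real $\vartheta$,
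\[
  \Bigl|\sum_x(-1)^{P(x)}e^{\ii\vartheta S_m}\Bigr|\le2^{(m+1)/2}.
\]
\item For all sets $A_1,\ldots,A_m\subseteq\mathbb Z$ and every
$\chi:\mathbb Z\to[-1,1]$,
\[
  \Bigl|\sum_x(-1)^{P(x)}\chi(S_m)\prod_{i=1}^m[S_i\in A_i]\Bigr|
  \le\sqrt{m+1}\;2^{(m+1)/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_i$ be the sum of the terms of $P$ that involve only $x_1,\ldots,x_i$.

For (a), let $U_i(b)$ be the sum of $(-1)^{P_i}e^{\ii\vartheta S_i}$ over the
words of length $i$ that end in $b$. Then
$|U_{i+1}(b)|=|U_i(0)+(-1)^bU_i(1)|$. The parallelogram law gives
$|U_m(0)|^2+|U_m(1)|^2=2^m$, and (a) follows by Cauchy-Schwarz.

For (b), let $T_i(s,b)$ be the sum of $(-1)^{P_i}$ over the words of length $i$
that end in $b$, have $S_i=s$, and satisfy $S_j\in A_j$ for $1\le j\le i$. Then
\[
  |T_{i+1}(s+2b-1,b)|
  =[s+2b-1\in A_{i+1}]\;\bigl|T_i(s,0)+(-1)^bT_i(s,1)\bigr|.
\]
By the parallelogram law, $\sum_{s,b}T_i(s,b)^2$ at most doubles at each step.
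It is at most $2$ for $i=1$, and hence at most $2^m$ for $i=m$. At most $2(m+1)$
of the numbers $T_m(s,b)$ are nonzero, so Cauchy-Schwarz gives (b).
\end{proof}

We next describe $\psi$ in terms of the walk.

\begin{lemma}\label{lem:coarse}
List in order the multiples of $2^j$ visited by the walk of a word, and erase
consecutive repetitions. The result is $2^j$ times the walk of the $j$-fold
contraction of the word.
\end{lemma}

\begin{proof}
The position $S_i$ is even exactly when $i$ is even. An unequal pair leaves the
position unchanged, while $11$ and $00$ change it by $2$ and $-2$. This proves
the case $j=1$, and the general case follows by iteration.
\end{proof}

Keep the notation of \eqref{eq:psi}, let $S_0,\ldots,S_{2r}$ be the walk of
$x_1\cdots x_{2r}$, and put
\[
  v=\kappa^{l+1}(x_1\cdots x_{2r})=\kappa^l(z).
\]
Divide the times $1,\ldots,2r$ into $K=\lceil r/w\rceil$ consecutive
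\emph{windows}, each with at most $2w$ times. Two positions in one window differ
by less than $2w$. Hence the walk visits at most one multiple of $2w$ in each
window, possibly several times. Let $L_j$ be the last multiple of $2w$ visited
up to the end of the $j$th window, with $L_0=0$. Then
\[
  L_j-L_{j-1}\in\{0,\pm2w\}.
\]

\begin{lemma}\label{lem:summary}
The value $\psi(x)$ is determined by $x_0$, $S_{2r}$ and $L_1,\ldots,L_K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coarse}, the letters of $v$ are given by the signs of the
nonzero differences $L_j-L_{j-1}$. We have $S(z)=S_{2r}/2$ and
$|z|\equiv S(z)\pmod2$. If $S(z)$ is even, then $S(\tilde z)=S(z)$ and
$\kappa^l(\tilde z)=v$. If $S(z)$ is odd, then $S(\tilde z)=S(z)+2x_0-1$, and
Lemma~\ref{lem:coarse} gives
\[
  \kappa^l(\tilde z)=
  \begin{cases}
    vx_0,&|S(\tilde z)-wS(v)|=w,\\
    v,&\text{otherwise}.
  \end{cases}
\]
By \eqref{eq:phi}, the pair $S(\tilde z)$, $\kappa^l(\tilde z)$ determines
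$\varphi(\tilde z)$.
\end{proof}

\begin{proposition}\label{prop:walsh}
Let $n$ be odd, and let $k$ be a positive integer with $2w\ge n/k$. Then
\[
  \W(F_n)\le2\cdot5^k\sqrt n\;2^{n/2}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:walsh-recursion}, it is enough to show that
$\W(H_m)\le2\cdot5^k\sqrt m\,2^{m/2}$ for $m=2r+1\le n$. This is trivial for
$r=0$, so let $r\ge1$. Note that $K\le k$.

Fix $x_0$. Up to an additive constant, $Q(x)+\lambda\cdot x$ is then a
polynomial $P(x_1,\ldots,x_{2r})$ as in Lemma~\ref{lem:RS}. Split the Walsh sum
according to the sequence $L_1,\ldots,L_K$. By Lemma~\ref{lem:summary}, on each
part $(-1)^\psi$ is a function $\chi(S_{2r})$.

Given $L_{j-1}$, the next term equals $L_{j-1}+2w$ exactly when the walk visits
that point in the $j$th window, and likewise for $L_{j-1}-2w$. The indicator of a
prescribed sequence is therefore the product over $j$ of the factors
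\[
  \begin{cases}
    [\,\text{the walk avoids }L_{j-1}\pm2w\text{ in window }j\,],&L_j=L_{j-1},\\
    1-[\,\text{the walk avoids }L_j\text{ in window }j\,],&L_j\ne L_{j-1}.
  \end{cases}
\]
Expand this product. Every term has the form $\pm\prod_i[S_i\in A_i]$, and the
number of terms, taken over all sequences, is $(1+2+2)^K=5^K$. By
Lemma~\ref{lem:RS}(b) in $2r$ variables, each term contributes at most
$\sqrt m\,2^{m/2}$ in absolute value. Summing over the two values of $x_0$
completes the proof.
\end{proof}

For $k=1$ the base functions disappear and a better estimate holds.

\begin{proposition}\label{prop:walsh-simple}
Let $n$ be odd and $2w\ge n$. Then $F_n$ is the function $f_n$ of
Theorem~\ref{thm:simple}, and
\[
  \W(F_n)\le\Bigl(\frac2\pi\ln(n+1)+0.7\Bigr)2^{(n+1)/2}.
\]
\end{proposition}

\begin{proof}
Let $x=(x_0,\ldots,x_{m-1})$ with $m\le n-2$ odd. Then
$|\tilde z|\le(m+1)/2<w$, so $\kappa^l(\tilde z)$ is empty and
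$\psi(x)=[S(\tilde z)>0]$. The number $2S(\tilde z)$ is a multiple of $4$, and in
both cases of \eqref{eq:psi} it differs by $1$ from $S(x)=2\wt(x)-m$. Thus
\[
  \psi(x)=[S(x)\ge3]=\bigl[\wt(x)\ge(m+3)/2\bigr],
\]
which proves the first assertion.

Put $M=(m+3)/2\ge2$ and $t=S(x)/2-1$. Then $t\in\frac12+\mathbb Z$, $|t|<M$, and
$(-1)^{\psi(x)}=-\sgn t$. With $\vartheta_j=(2j+1)\pi/M$ we have
\[
  \sgn t=\frac1M\sum_{j=0}^{M-1}\frac{\sin(t\vartheta_j)}{\sin(\vartheta_j/2)}.
\]
Indeed, both sides are odd in $t$. For $t>0$ the quotient equals
$\sum_{|\nu|<t}e^{\ii\nu\vartheta_j}$, with $\nu$ ranging over integers, and
averaging over $j$ removes every term with $\nu\ne0$. Lemma~\ref{lem:RS}(a) now
gives
\[
  \W(H_m)\le2^{(m+1)/2}\sum_{j=0}^{M-1}\frac1{M\sin(\vartheta_j/2)}.
\]
The terms $j=0$ and $j=M-1$ add up to $2/(M\sin(\pi/2M))\le\sqrt2$. Since
$1/\sin$ is convex on $(0,\pi)$, the other terms add up to at most
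\[
  \frac1\pi\int_{\pi/M}^{\pi-\pi/M}\frac{d\xi}{\sin\xi}
  =\frac2\pi\ln\cot\frac\pi{2M}
  \le\frac2\pi\ln\frac{n+1}\pi.
\]
We have $\sqrt2-\frac2\pi\ln\pi<0.7$ and $\frac2\pi\ln(n+1)+0.7>1$, so
Lemma~\ref{lem:walsh-recursion} gives the stated bound.
\end{proof}

\section{The circuit and the final bounds}

Let $n\ge3$ be odd, let $k$ be an integer with $1\le k\le\log_2n$, and let
$w=2^l$ with $l\ge0$ least such that $2w\ge n/k$. Then $w\le n/k$.

\begin{proposition}\label{prop:circuit}
The function $F_n$ is computed by a circuit with $O(n)$ gates, with an absolute
implied constant. The circuit can be constructed in time polynomial in $n$.
\end{proposition}

\begin{proof}
Write $n=2r+1$ and unfold \eqref{eq:F}. If all the pairs $(x_{2i-1},x_{2i})$ are
unequal, then $F_n(x)=x_0$. Otherwise, if the last equal pair has index $i$,
then
\[
  F_n(x)=x_{2i}+Q(x_0,\ldots,x_{2i-2})+\psi(x_0,\ldots,x_{2i-2}).
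\]
A scan from right to left computes, with $O(n)$ gates, a bit for each pair that
says whether some later pair is equal. Using these bits as masks, the first two
summands cost $O(n)$ gates. For the third, overwrite the pairs with indices
$i,\ldots,r$ by $01$. These pairs vanish under contraction, so it remains to
evaluate $\psi$ once on $n$ variables.

For each window, compute the total increment $s$ of the walk, and the largest
and smallest increments $s^+$ and $s^-$ over nonempty prefixes of the window.
For adjacent segments these triples combine by
\[
  (s,s^+,s^-),\ (t,t^+,t^-)\longmapsto
  \bigl(s+t,\ \max\{s^+,s+t^+\},\ \min\{s^-,s+t^-\}\bigr).
\]
Use a balanced binary tree in each window. A node of height $h\ge1$ handles
integers with $O(h)$ bits and costs $O(h)$ gates. The total cost is
$O(n\sum_hh2^{-h})=O(n)$.

The positions visited in a window are exactly the integers between the smallest
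and the largest of them. Hence the at most $k$ triples determine $S_{2r}$ and
$L_1,\ldots,L_K$. The formulas in the proof of Lemma~\ref{lem:summary} then give
$S(\tilde z)$, the word $u$, and the bracket in \eqref{eq:phi}. This is a
polynomial-time computation on $O(\log^2n)$ bits, so it takes $(\log n)^{O(1)}$
gates.

Finally, $|u|\le(r+1)/w\le k+1$. The value $c_{|u|}(u)$ is read from a table with
$O(2^k)=O(n)$ gates, and by Lemma~\ref{lem:base} the table can be computed in
polynomial time.
\end{proof}

Lemma~\ref{lem:dictionary} and Propositions~\ref{prop:F} and~\ref{prop:walsh}
show that $F_n$ is balanced and that
\begin{equation}\label{eq:final}
  \AI(F_n)=\frac{n+1}2,\qquad
  \FAI(F_n)\ge n-\frac{6n}k-1,\qquad
  \nl(F_n)\ge2^{n-1}-5^k\sqrt n\;2^{n/2}.
\end{equation}
Two standard operations take care of the degree and of even dimensions.

\begin{lemma}\label{lem:degree}
Let $n\ge3$ be odd and let $f$ be central on $n$ variables of unit mass, with
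$\delta(f)\le D$ for some $D\ge0$. There is a central function $f'$ of degree
$n-1$ that differs from $f$ in at most two points and has $\delta(f')\le D+2$.
\end{lemma}

\begin{proof}
Since $f$ is balanced, $\deg f\le n-1$. We may assume that $\deg f<n-1$. Let $R$
be the space of functions of degree less than $n/2$, and let $Z$ be the support
of $f$. The evaluations at the points of $Z$ form a basis of the dual of $R$.
Choose $y\notin Z$. Evaluation at $y$ is a nonzero functional, so for some
$x\in Z$ the set $Z'=(Z\setminus\{x\})\cup\{y\}$ also gives a basis. Let $f'$ be
the indicator of $Z'$. The indicator of two points has degree $n-1$, and hence
so does $f'$.

No nonzero element of $R$ vanishes on $Z'$. Suppose that $g\in R$ vanishes
outside $Z'$. For $\xi\in Z'$, take $g'\in R$ that equals $1$ at $\xi$ and $0$ on
the rest of $Z'$. Then $g(\xi)$ is the sum of all values of $gg'$, which is zero
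because $\deg(gg')<n$. Thus $g=0$, and $f'$ is central by
Lemma~\ref{lem:dictionary}(a).

For the defect, let $g\ne0$. If $g$ is supported in $\{x,y\}$, then
$2\deg g\ge2n-2\ge n$. Otherwise, since three distinct points of $\F_2^n$ are
affinely independent, there is an affine function $\ell$ with
$\ell(x)=\ell(y)=0$ and $\ell g\ne0$. Then $f\ell g=\ell f'g$, and so
\[
  n-D\le\deg(\ell g)+\max\{\deg(\ell g),\deg(f\ell g)\}
  \le\deg g+\max\{\deg g,\deg(f'g)\}+2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:even}
Let $n$ be even, let $f$ be central on $n-1$ variables of unit mass, and put
$f^+(x,a)=f(x)+a$. Then $f^+$ is $1$-resilient, and
\[
  \AI(f^+)=n/2,\qquad
  \delta(f^+)\le\delta(f)+1,\qquad
  \W(f^+)=2\W(f).
\]
\end{lemma}

\begin{proof}
Given $g\ne0$, fix a value of $a$ at which $g$ does not vanish identically. There
$f^+$ restricts to $f$ or $f+1$. This gives $\AI(f^+)\ge\AI(f)=n/2$ and the bound
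on the defect. The remaining assertions follow from $W_{f^+}(\lambda,0)=0$,
$W_{f^+}(\lambda,1)=2W_f(\lambda)$ and $W_f(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
The case $n=1$ is immediate. For odd $n\ge3$, take $k=1$.
Proposition~\ref{prop:walsh-simple} identifies $F_n$ with $f_n$ and gives the
nonlinearity bound. The other assertions follow from
Propositions~\ref{prop:F} and~\ref{prop:circuit} and
Lemma~\ref{lem:dictionary}(b). For even $n$, apply Lemma~\ref{lem:even} to
$f_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge3$ be odd, and take
\[
  k=\max\{1,\lfloor\eps\log_5n\rfloor\}.
\]
Then $k\le\log_2n$, $5^k\le5n^\eps$ and $n/k=O_\eps(n/\log n)$. Apply
Lemma~\ref{lem:degree} to $F_n$ with $D=6w+1$, and call the result $f$. It is
central, has degree $n-1$, and has defect at most $6n/k+3$. By
Lemma~\ref{lem:dictionary}, it is balanced and satisfies (i) and (ii). Changing
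two values costs $O(n)$ further gates and lowers the nonlinearity by at most
$2$. Hence Proposition~\ref{prop:circuit} bounds the circuit size, and
\eqref{eq:final} gives (iii).

For even $n\ge4$, apply Lemma~\ref{lem:even} to the function just constructed in
$n-1$ variables. The result is $1$-resilient, has degree $n-2$, needs one more
gate, and satisfies (i)--(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABNVW2001}
A. Ambainis, E. Bach, A. Nayak, A. Vishwanath and J. Watrous,
One-dimensional quantum walks, in \emph{STOC 2001}, 37--49.

\bibitem{BraekenPreneel2005}
A. Braeken and B. Preneel,
On the algebraic immunity of symmetric Boolean functions,
in \emph{INDOCRYPT 2005}, LNCS 3797, 35--48.

\bibitem{Carlet2022}
C. Carlet,
A wide class of Boolean functions generalizing the hidden weight bit function,
\emph{IEEE Trans. Inform. Theory} 68 (2022), 1355--1368.

\bibitem{CarletFeng2008}
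C. Carlet and K. Feng,
An infinite class of balanced functions with optimal algebraic immunity, good
immunity to fast algebraic attacks and good nonlinearity,
in \emph{ASIACRYPT 2008}, LNCS 5350, 425--440.

\bibitem{CarletSarkar2025}
C. Carlet and P. Sarkar,
The nonlinear filter model of stream cipher redivivus,
IACR ePrint 2025/160.

\bibitem{Courtois2003}
N. Courtois,
Fast algebraic attacks on stream ciphers with linear feedback,
in \emph{CRYPTO 2003}, LNCS 2729, 176--194.

\bibitem{CourtoisMeier2003}
N. Courtois and W. Meier,
Algebraic attacks on stream ciphers with linear feedback,
in \emph{EUROCRYPT 2003}, LNCS 2656, 345--359.

\bibitem{Cusick2026}
T. W. Cusick,
Proof of the Tu-Deng conjecture, arXiv:2608.14821, 2026.

\bibitem{DalaiMaitraSarkar2006}
D. K. Dalai, S. Maitra and S. Sarkar,
Basic theory in construction of Boolean functions with maximum possible
annihilator immunity, \emph{Des. Codes Cryptogr.} 40 (2006), 41--58.

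\bibitem{LiuZhangLin2012}
M. Liu, Y. Zhang and D. Lin,
Perfect algebraic immune functions,
in \emph{ASIACRYPT 2012}, LNCS 7658, 172--189.

\bibitem{LiuLuoXie2026}
R. Liu, H. Luo and T. Xie,
A complete proof for Tu-Deng conjecture, arXiv:2608.05187, 2026.

\bibitem{Meaux2020}
P. M\'eaux,
On the fast algebraic immunity of threshold functions, IACR ePrint 2020/273.

\bibitem{MeauxSeureTang2024}
P. M\'eaux, T. Seur\'e and D. Tang,
The revisited hidden weight bit function, IACR ePrint 2024/2022.

\bibitem{Rudin1959}
W. Rudin,
Some theorems on Fourier coefficients,
\emph{Proc. Amer. Math. Soc.} 10 (1959), 855--859.

\bibitem{SaksWerman1991}
M. E. Saks and M. Werman,
On computing majority by comparisons,
\emph{Combinatorica} 11 (1991), 383--387.

\bibitem{Sarkar2025}
P. Sarkar,
Constructions of efficiently implementable Boolean functions with provable
nonlinearity/resiliency/algebraic immunity trade-offs,
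arXiv:2510.01720, version of November 2026.

\bibitem{TangCarletTang2013}
D. Tang, C. Carlet and X. Tang,
Highly nonlinear Boolean functions with optimal algebraic immunity and good
behavior against fast algebraic attacks,
\emph{IEEE Trans. Inform. Theory} 59 (2013), 653--664.

\bibitem{TuDeng2011}
Z. Tu and Y. Deng,
A conjecture about binary strings and its applications on constructing Boolean
functions with optimal algebraic immunity,
\emph{Des. Codes Cryptogr.} 60 (2011), 1--14.

\end{thebibliography}

\end{document}
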